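\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,times}
\usepackage{enumitem}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=1pt,topsep=4pt}
\setlist[itemize]{itemsep=1pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\DBF}{\textsf{DBF}}

\title{A $4/3$-Approximation Algorithm for Maximum-Weight\\ Degree-Bounded Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum-weight degree-bounded forest problem asks for a heaviest acyclic edge set that obeys a prescribed degree bound at every vertex. Thiery, Traub and Widmer recently gave an $8/5$-approximation algorithm for it. We give a deterministic $4/3$-approximation algorithm for arbitrary weights and arbitrary degree bounds. The guarantee is relative to the natural linear program with blossom constraints. We also show that without these constraints the integrality gap is exactly $3/2$.

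Our algorithm starts from a forest that exceeds the degree bounds by at most one. Instead of discarding edges, it adds a second forest of small diameter and partitions the union into two feasible solutions. The second forest is obtained from an even factor of an auxiliary digraph, which is rounded together with the first forest by iterative relaxation.
\end{abstract}

\section{Introduction}
Degree bounds make spanning tree problems hard: already feasibility contains the Hamiltonian path problem. One response is to let the bounds be exceeded slightly. Singh and Lau \cite{SL} showed that an excess of one suffices to match the cost of the best feasible tree. Another response, which is the subject of this paper, is to enforce the bounds and give up connectivity.

\begin{definition}
In the maximum-weight degree-bounded forest problem (\DBF), the input is a graph $G=(V,E)$, weights $w\colon E\to\mathbb{Q}_{\ge0}$ and bounds $b\colon V\to\mathbb{N}$. A forest $F\subseteq E$ is \emph{feasible} if $\deg_F(v)\le b_v$ for every $v\in V$. We seek a feasible forest of maximum weight.
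\end{definition}

Thiery, Traub and Widmer \cite{TTW} observed that \DBF\ is APX-hard, and designed an $8/5$-approximation algorithm. It deletes edges from a Singh--Lau forest until the degrees are feasible, deletes edges from a $b$-matching until it is acyclic, and returns the better result. To our knowledge, $8/5$ is the best ratio known. For unit weights, local search gives $3/2+\varepsilon$ \cite{LSV,BBS}.

We assume throughout that $G$ is simple and that $1\le b_v\le|V|$. This loses no generality, since among parallel edges only a heaviest one is needed. We write $\delta(v)$ for the edges at $v$, $E(S)$ for the edges inside $S$, and $w(x)=\sum_e w_ex_e$. Vertices with bound one need separate treatment, so we set
\[
L\coloneqq\{v: b_v=1\},\qquad H\coloneqq V\setminus L,\qquad E'\coloneqq E\setminus E(L).
\]
The natural relaxation of \DBF\ is
\begin{equation}\tag{LP$_0$}\label{lp0}
\max\big\{w(x):\ x\in\mathbb{R}^E_{\ge0},\ \ x(E(S))\le|S|-1\ \ \forall\,\emptyset\ne S\subseteq V,\ \ x(\delta(v))\le b_v\ \ \forall v\in V\big\}.
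\end{equation}
We denote by (LP) the relaxation obtained by adding the blossom constraints inside $L$:
\begin{equation}\label{eq:blossom}
x(E(S))\le\frac{|S|-1}{2}\qquad\text{for all }S\subseteq L\text{ with $|S|$ odd}.
\end{equation}

\subsection{Our Contributions}
Our main result lowers the approximation ratio from $8/5$ to $4/3$.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that computes a feasible forest of weight at least $3/4$ times the optimum value of \textup{(LP)}. In particular, \DBF\ admits a $4/3$-approximation.
\end{theorem}

This also improves on the ratio $3/2+\varepsilon$ for unit weights. In \cite{TTW}, the integrality gap is bounded by $8/5$ for the relaxation that contains all blossom constraints of the $b$-matching polytope. We improve this bound, and we determine the gap of the relaxation without blossom constraints.

\begin{theorem}\label{thm:gap}
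The integrality gap of \eqref{lp0} is exactly $3/2$. The integrality gap of \textup{(LP)} lies between $9/8$ and $4/3$, and both bounds remain valid if all blossom constraints of the $b$-matching polytope are added.
\end{theorem}

The plan for Theorem~\ref{thm:main} goes back to Serdyukov's algorithm for the maximum traveling salesman problem \cite{Ser}, which turns a cycle cover and a matching into two systems of paths. We replace the cycle cover by a forest $T$ with degrees at most $b_v+1$. We replace the matching by a forest $M$ with degrees at most $b_v-1$ and without a path of four edges. When $L=\emptyset$, we can make $T$ as heavy as the LP optimum and $M$ half as heavy. Our central lemma (Section~\ref{sec:split}) partitions the union of $T$ and $M$ into two feasible forests without losing an edge. The heavier of the two has at least $3/4$ of the LP value.

We obtain $M$ from an \emph{even factor}, a generalization of matchings due to Cunningham and Geelen \cite{CG}. Vertices in $L$ cause a further difficulty, because they leave no room for a degree violation in $T$. We deal with them by rounding $T$ and the degree vector of the even factor in a single linear program (Section~\ref{sec:main}).

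We do not know whether $4/3$ is the true integrality gap of (LP). We also do not reach the ratio $5/4+\varepsilon$ that is known in the special case $b\equiv2$, which we discuss next.

\subsection{Related Work}
For $b\equiv2$, feasible forests are systems of disjoint paths. In this case, approximation ratios transfer between \DBF\ and the maximum traveling salesman problem up to a factor $1+O(1/|V|)$. Serdyukov's ratio $4/3$ for the latter problem was improved to $9/7$ by Paluch, Mucha and Madry \cite{PMM}, and to $5/4$ by Dudycz, Marcinkowski, Paluch and Rybicki \cite{DMPR}. A ratio below $5/4$ for \DBF\ would improve on their result. If all bounds are at least $\Delta$, the algorithm of \cite{TTW} has ratio $(\Delta+1)/\Delta$. Thus Theorem~\ref{thm:main} is of interest for non-uniform instances in which bounds $1$ or $2$ occur.

\DBF\ reduces to matroid $3$-parity \cite{BBS}, and in bipartite graphs to $3$-matroid intersection. Recent progress on weighted $k$-matroid intersection \cite{CZ,HM} does not give a ratio below $2$ for $k=3$.

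Partitioning the union of two spanning trees into two trees with similar degrees was studied by H\"orsch \cite{Hor} and by Illingworth, Powierski, Scott and Tamitegama \cite{IPST}. Their results allow a constant imbalance at each vertex. We need exact balance, and obtain it from the special shape of $M$. Elimination orders and orientations, both of which appear in our proof, have been used to partition sparse graphs into degree-bounded forests \cite{BBFP,Wdo}. Our rounding procedure follows Singh and Lau \cite{SL}, and its analysis extends the fractional token argument of Bansal, Khandekar and Nagarajan \cite{BKN}.

\section{Splitting into Two Feasible Forests}\label{sec:split}
Call a forest \emph{shallow} if it has no path with four edges. A nontrivial component of a shallow forest has at least two leaves and at most two other vertices. Hence a shallow forest, and each of its subforests, has at least as many vertices of degree one as vertices of degree at least two.

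We write $T+M+A$ for the multigraph formed by separate copies of the members of $T$, $M$ and $A$, with orientations ignored. Two parallel copies count as a cycle. On a first reading, one may take $L=\emptyset$ and $A=\emptyset$.

\begin{lemma}\label{lem:split}
Let $T,M\subseteq E'$ be forests, where $M$ is shallow. Let $A$ be a set of arcs $(\ell,\ell')$ with $\{\ell,\ell'\}\in E(L)$ that contains no odd directed cycle. Suppose that
\begin{align*}
\deg_T(v)&\le b_v+1, & \deg_M(v)&\le b_v-1 &&\text{for all }v\in H,\\
\deg_T(\ell)+|\delta^-_A(\ell)|&\le1, & \deg_M(\ell)+|\delta^+_A(\ell)|&\le1 &&\text{for all }\ell\in L,
\end{align*}
where $\delta^-_A$ and $\delta^+_A$ denote entering and leaving arcs. Then $T+M+A$ can be partitioned into two feasible forests in polynomial time.
\end{lemma}

\begin{proof}
We color the edges red and blue. A directed cycle of $A$ has even length and is a whole component of $T+M+A$. We color such cycles alternately, and assume from now on that $A$ has no directed cycle.

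Root each component of $(H,T\cap E(H))$ arbitrarily. This defines parents, children and depths in $H$. For a non-root $v\in H$, let $p_v$ be the $T$-edge to its parent. All other $T$-edges at a vertex of $H$, including those leading to $L$, are its \emph{child edges}.

\medskip\noindent\textbf{Step 1: Assigning owners to the edges of $M$.}
Start with $U=H$ and $M'=M\cap E(H)$. As long as $U\neq\emptyset$, apply one of the following rules.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item If $v\in U$ has no child in $U$ and no incident edge in $M'$, remove $v$ from $U$.
\item If $v\in U$ has at most one child in $U$ and exactly one incident edge in $M'$, call this edge $m_v$ and remove it from $M'$. We say that $v$ \emph{owns} $m_v$. If $v$ has a child in $U$, let $h_v$ be the $T$-edge to this child.
\end{enumerate}
At all times, $U$ contains the ancestors of its vertices and the endpoints of all edges of $M'$.

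Suppose that $U\ne\emptyset$ and neither rule applies. Then each vertex of $U$ without a child in $U$ has degree at least two in $M'$, and each vertex of degree one in $M'$ has at least two children in $U$. A nonempty rooted forest has more childless vertices than vertices with at least two children. So $M'$ has more vertices of degree at least two than of degree one. This is impossible, because $M$ is shallow.

Hence every edge of $M\cap E(H)$ receives an owner. A vertex owns at most one edge, since it has no edge in $M'$ after (R2) is applied to it.

\medskip\noindent\textbf{Step 2: Making each color depend on at most one other color.}
Add pendant dummy edges to $T$ and $M$ so that each $v\in H$ has exactly $b_v+1$ edges of $T$ and $b_v-1$ edges of $M$. Dummy $T$-edges are child edges, and dummy $M$-edges have no owner. If an owner $v$ has no edge $h_v$ yet, choose any of its child edges as $h_v$. At each root $v$, choose a child edge other than $h_v$, call it $p_v$, and no longer regard it as a child edge. Now every $v\in H$ has an edge $p_v$ and exactly $b_v$ child edges.

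The \emph{inputs} of $v\in H$ are $p_v$ and the $M$-edges at $v$ that $v$ does not own. Its \emph{outputs} are its child edges other than $h_v$. An owner has $b_v-1$ inputs and $b_v-1$ outputs, and every other vertex of $H$ has $b_v$ of each. For $\ell\in L$, an input is an incident $T$-edge or an entering arc, and an output is an incident $M$-edge or a leaving arc. By assumption, $\ell$ has at most one of each.

At every $v\in H$, choose a bijection between its inputs and outputs. At every $\ell\in L$, match the input with the output if both exist. We define \emph{predecessors} as follows:
\begin{itemize}
\item the predecessor of a matched output is the input matched to it;
\item for an owner $v$, the predecessor of both $m_v$ and $h_v$ is $p_v$.
\end{itemize}
Each edge has at most one predecessor. Indeed, a $T$-edge can receive one only at the vertex of which it is a child edge, an $M$-edge only at its owner or at its endpoint in $L$, and an arc only at its tail. For a root $v$, the edge $p_v$ has no predecessor.

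\medskip\noindent\textbf{Step 3: Removing cyclic dependencies.}
We show that the bijections can be chosen so that the predecessor relation has no cycle. Let $Z$ be such a cycle. The predecessor of an $M$-edge or an arc is always a $T$-edge or an arc, and $A$ has no directed cycle. Thus $Z$ contains a $T$-edge, and every $T$-edge of $Z$ is a child edge. Choose a child edge $e\in Z$ of a vertex $v$ of minimum depth, and call $1+\operatorname{depth}(v)$ the \emph{level} of $Z$.

We have $p_v\notin Z$, because $p_v$ either has no predecessor or is a child edge of the parent of $v$. So $e\ne h_v$, and $e$ is an output of $v$ that is matched to an input $a\in Z$ with $a\ne p_v$. Let $e'$ be the output of $v$ matched to $p_v$. Then $e'\notin Z$. Change the bijection at $v$ by matching $e$ to $p_v$ and $e'$ to $a$.

This destroys $Z$. Any new cycle contains $e$ or $e'$. Following predecessors from $e'$, we now reach $a$, proceed along $Z$ to $e$, and then reach $p_v$. Thus any new cycle contains $p_v$. Distinct cycles of the predecessor relation are disjoint, so there is at most one new cycle, and its level is smaller than that of $Z$. The sum of the levels of all cycles has therefore decreased. After polynomially many such changes, no cycle remains.

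\medskip\noindent\textbf{Step 4: Coloring.}
Color the edges without a predecessor red. Give each edge $h_v$ the color of its predecessor $p_v$, and give every other edge the color opposite to that of its predecessor. By Step~3, this is well defined. For every owner $v$,
\begin{equation}\label{eq:deadend}
\text{the color of $m_v$ differs from the color of $p_v$ and from the color of $h_v$.}
\end{equation}
The $2b_v$ edges at $v\in H$ are partitioned into the input--output pairs and, if $v$ is an owner, the pair $\{m_v,h_v\}$. Each pair contains both colors, so $v$ has degree $b_v$ in each color. A vertex of $L$ has degree at most one in each color.

Finally, suppose that there is a monochromatic cycle $C$. It avoids $L$ and the dummy edges. Since $T$ is a forest, $C$ contains an edge of $M\cap E(H)$. Let $m_v$ be the first such edge to be removed in Step~1, and consider the moment just before its removal. All $M$-edges of $C$ are then in $M'$, so their endpoints are in $U$. The rest of $C$ consists of $T$-paths between these endpoints. Each vertex of such a path is an end of the path or an ancestor of one. Hence all vertices of $C$ are in $U$. As $m_v$ is the only edge of $M'$ at $v$, the other edge of $C$ at $v$ is a $T$-edge inside $U$. It is therefore $p_v$ or $h_v$, contradicting \eqref{eq:deadend}.

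Deleting the dummy edges leaves the two desired forests.
\end{proof}

\section{Improving on \texorpdfstring{$8/5$}{8/5}}\label{sec:main}
Section~\ref{sec:algo} describes the algorithm and states the three lemmas that it needs in addition to Lemma~\ref{lem:split}. We prove them in Sections~\ref{sec:fractional}--\ref{sec:shallow}, after collecting facts on even factors in Section~\ref{sec:even}. Theorems~\ref{thm:main} and~\ref{thm:gap} are derived in Sections~\ref{sec:factor} and~\ref{sec:gap}.

\subsection{Algorithm}\label{sec:algo}
\begin{definition}
An \emph{even factor} of a digraph $D$ is the arc set $K$ of a node-disjoint union of directed paths and directed cycles of even length. Cycles of length two are allowed. The \emph{degree vector} $d_K$ counts at each node the entering and leaving arcs of $K$ together. A digraph $D$ with arc weights $\omega\ge 0$ is \emph{weakly symmetric} if every arc on a directed cycle has a reverse arc of the same weight.
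\end{definition}

Let $(D,\omega)$ be weakly symmetric, and define the polytope
\[
Q\coloneqq\operatorname{conv}\{(d_K,\omega(K)) : K\text{ is an even factor of }D\}.
\]
Suppose that $D$ has distinct nodes $s_\ell$ for $\ell\in L$, each incident to exactly one arc. Let $\Pi$ be a set of disjoint pairs of the remaining nodes. We consider the linear program
\begin{equation}\tag{AUX}\label{aux}
\begin{aligned}
\text{maximize}\quad & 2w(t)+\eta\\
\text{s.t.}\quad & t(E(S))\le|S|-1 &&\forall\,\emptyset\ne S\subseteq H\\
& t(\delta(v))\le b_v &&\forall v\in H\\
& t(\delta(\ell)\cap E')=d(s_\ell) &&\forall \ell\in L\\
& d(i)=d(j) &&\forall\{i,j\}\in\Pi\\
& t\in\mathbb{R}^{E'}_{\ge0},\quad (d,\eta)\in Q.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:round}
For any such $(D,\omega,\Pi)$, we can compute in polynomial time a forest $T\subseteq E'$ and an explicitly listed distribution $\mathcal{D}$ over even factors with the following properties, where $d\coloneqq\mathbb{E}_{K\sim\mathcal{D}}[d_K]$.
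\begin{enumerate}
\item $\deg_T(v)\le b_v+1$ for all $v\in H$, and $\deg_T(\ell)=d(s_\ell)\le1$ for all $\ell\in L$.
\item The vector $2d$ is integral, and $d(i)=d(j)$ for all $\{i,j\}\in\Pi$.
\item $2w(T)+\mathbb{E}_{K\sim\mathcal{D}}[\omega(K)]$ is at least the optimum value of \eqref{aux}.
\end{enumerate}
\end{lemma}

For Theorem~\ref{thm:main}, we use the following \emph{auxiliary digraph}. It is the disjoint union of two parts $D_1$ and $D_2$. Let $\beta_v\coloneqq\max\{1,b_v-1\}$.
\begin{itemize}
\item In $D_1$, each $v\in V$ has one \emph{tail node} and $\beta_v$ \emph{head nodes}. If $b_v\ge3$, these nodes are distinct. If $b_v\le2$, the tail node and the head node are the same node, which we also call $v$. For each ordered pair $(u,v)$ with $\{u,v\}\in E'$, there is an arc of weight $w_{uv}$ from the tail node of $u$ to each head node of $v$.
\item In $D_2$, each $\ell\in L$ has three nodes $s_\ell,\bar\ell,r_\ell$ and arcs $(s_\ell,\bar\ell)$ and $(\bar\ell,r_\ell)$ of weight zero. For each ordered pair $(\ell,\ell')$ with $\{\ell,\ell'\}\in E(L)$, there is an arc $(\bar\ell,\bar\ell')$ of weight $\frac32w_{\ell\ell'}$.
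\end{itemize}
We link the two parts by $\Pi\coloneqq\{\{\ell,r_\ell\}:\ell\in L\}$. No node of a vertex with $b_v\ge3$ lies on a directed cycle, and neither does $s_\ell$ or $r_\ell$. Hence the auxiliary digraph is weakly symmetric.

\begin{lemma}\label{lem:value}
For the auxiliary digraph, the optimum value of \eqref{aux} is at least three times that of \textup{(LP)}.
\end{lemma}

For an even factor $K$ of the auxiliary digraph, let $N(K)$ be its arcs in $D_1$, regarded as arcs on $V$. Let $A(K)$ be the set of arcs $(\ell,\ell')$ with $(\bar\ell,\bar\ell')\in K$. Giving these arcs the weights of the underlying edges of $G$, we have
\begin{equation}\label{eq:omega}
\omega(K)=w(N(K))+\tfrac32\,w(A(K)).
\end{equation}

\begin{lemma}\label{lem:shallow}
For every even factor $K$ of the auxiliary digraph, $N(K)$ can be partitioned in polynomial time into two sets that, with orientations ignored, are shallow forests $M_1,M_2\subseteq E'$ with $\deg_{M_i}(v)\le\beta_v$ for all $v\in V$.
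\end{lemma}

Algorithm~\ref{alg} combines these ingredients. It draws the forests $M_i$ from one even factor and the arcs inside $L$ from another, and drops an arc whenever its tail is already used by $M_i$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A simple graph $G=(V,E)$, weights $w$ and degree bounds $b$.}
\KwOut{A feasible forest.}
Apply Lemma~\ref{lem:round} to the auxiliary digraph to obtain $T$ and $\mathcal{D}$.\;
\ForEach{ordered pair $(K,K')$ of even factors in the support of $\mathcal{D}$, including $K=K'$}{
Partition $N(K)$ into $M_1$ and $M_2$ using Lemma~\ref{lem:shallow}.\;
\For{$i=1,2$}{
$A_i\gets\{(\ell,\ell')\in A(K'):\deg_{M_i}(\ell)=0\}$.\;
Partition $T+M_i+A_i$ into two feasible forests using Lemma~\ref{lem:split}.\;
}}
\Return a heaviest one of the feasible forests found.\;
\caption{A $4/3$-approximation algorithm for \DBF}\label{alg}
\end{algorithm}

\subsection{Working with even factors}\label{sec:even}
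A \emph{fractional even factor} is a nonnegative vector $z$ on the arcs such that every node has $z$-indegree and $z$-outdegree at most one, and the arcs inside any odd node set $S$ have total value at most $|S|-1$. We define $d_z$ as the sum of the $z$-indegree and the $z$-outdegree. If $S$ contains a node with no entering arc or with no leaving arc, then the constraint for $S$ follows from the degree constraints.

We use two published theorems. Both hold for the larger class of odd-cycle-symmetric weighted digraphs, in which the reverse of each odd directed cycle exists and has the same weight.

\begin{theorem}[Kir\'aly, Makai \cite{KM}; Takazawa \cite{Tak}]\label{thm:ef}
In a weakly symmetric digraph, a maximum-weight even factor can be found in polynomial time. Its weight equals the maximum weight of a fractional even factor.
\end{theorem}

For integer vectors $c,c'$, a \emph{step from $c$ towards $c'$} is a signed unit vector $\sigma$ with $\|c+\sigma-c'\|_1=\|c-c'\|_1-1$. The next theorem says that weighted even factors induce an M-concave function on a constant-parity jump system.

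\begin{theorem}[Kobayashi, Takazawa \cite{KT}]\label{thm:jump}
Let $J$ be the set of degree vectors of even factors in a weakly symmetric digraph. For $c\in J$, let $f(c)$ be the maximum weight of an even factor with degree vector $c$. For all $c,c'\in J$ and every step $\sigma$ from $c$ towards $c'$, there is a step $\tau$ from $c+\sigma$ towards $c'$ such that $c+\sigma+\tau\in J$, $c'-\sigma-\tau\in J$, and
\[
f(c)+f(c')\le f(c+\sigma+\tau)+f(c'-\sigma-\tau).
\]
\end{theorem}

We need the following consequences for $Q$.

\begin{lemma}\label{lem:Q}
Let $(D,\omega)$ be weakly symmetric.
\begin{enumerate}
\item For any linear function, an even factor attaining its maximum over $Q$ can be found in polynomial time.
\item Every fractional even factor $z$ satisfies $(d_z,\omega(z))\in Q$.
\item Let $(d,\eta)\in Q$, with $\eta$ maximum for this $d$. Then $d$ satisfies a system of equations with coefficients in $\{0,\pm1\}$, pairwise disjoint supports and integer right-hand sides, such that the following holds. For each solution $\tilde d$ of the homogeneous system, there are $\tilde\eta\in\mathbb{R}$ and $\varepsilon>0$ with $(d,\eta)\pm\varepsilon(\tilde d,\tilde\eta)\in Q$.
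\end{enumerate}
\end{lemma}
\begin{proof}
Maximizing $\pi^\top d+\gamma\eta$ over $Q$ means finding a maximum-weight even factor for the weights $\pi_i+\pi_j+\gamma\omega_{ij}$. Subsets of even factors are even factors, so we may delete the arcs of negative weight. The remaining digraph is weakly symmetric, and Theorem~\ref{thm:ef} gives (i). Restricting $z$ to the remaining arcs does not decrease its weight. So the same theorem shows that no linear function is larger at $(d_z,\omega(z))$ than its maximum over $Q$. This proves (ii).

For (iii), let $\Phi$ be the minimal face of $Q$ containing $(d,\eta)$. As $\eta$ is maximum, some linear function with a positive coefficient of $\eta$ is maximized over $Q$ at $(d,\eta)$, and hence on all of $\Phi$. Add a small positive multiple of a function exposing $\Phi$, and rescale. This shows that $\Phi$ is the set of maximizers of a function $\pi^\top d+\eta$. Thus $\Phi$ is the graph of an affine function on $\operatorname{conv}(J^*)$, where $J^*$ is the set of maximizers of $f(c)+\pi^\top c$ over $J$. Moreover, $d$ is in the relative interior of $\operatorname{conv}(J^*)$. It suffices to describe the affine hull of $J^*$ by equations of the stated form.

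If $c,c'\in J^*$ in Theorem~\ref{thm:jump}, then also $c+\sigma+\tau\in J^*$, and this point is closer to $c'$. Hence the linear space parallel to the affine hull of $J^*$ is spanned by vectors of the forms $\pm\mathbf{e}_i\pm\mathbf{e}_j$ and $\pm2\mathbf{e}_i$. Its orthogonal complement is defined by conditions $a_i=\pm a_j$ and $a_i=0$. It therefore has a basis of $\{0,\pm1\}$-vectors with disjoint supports. These vectors give the equations. The right-hand sides are integers because $J^*$ consists of integer points.
\end{proof}

\subsection{Constructing a fractional solution}\label{sec:fractional}
\begin{proof}[Proof of Lemma~\ref{lem:value}]
Let $x$ be feasible for (LP). We first orient $x$ on $E'$. That is, we find values $y_{uv},y_{vu}\ge0$ with $y_{uv}+y_{vu}=x_{uv}$ for each $\{u,v\}\in E'$ such that
\begin{equation}\label{eq:orient}
y^+(v)\coloneqq\sum_u y_{vu}\le1\qquad\text{and}\qquad y^-(v)\coloneqq\sum_u y_{uv}\le\beta_v\qquad\text{for all }v\in V.
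\end{equation}
The restriction of $x$ to $E'$ is a convex combination of forests. Directing each of them towards roots gives an orientation with $y^+\le1$. Among all orientations with $y^+\le1$, choose one that minimizes $\sum_v\max\{0,y^-(v)-\beta_v\}$.

Suppose that $y^-(v)>\beta_v$. Since $y^+(v)+y^-(v)\le b_v\le\beta_v+1$, we have $y^+(v)<1$. Let $X\ni v$ be the set of vertices from which $v$ can be reached along arcs of positive value. No such arc enters $X$, so $\sum_{u\in X}y^-(u)\le\sum_{u\in X}y^+(u)\le|X|$. As $y^-(v)>1$, some $u\in X$ has $y^-(u)<1\le\beta_u$. Reverse a small amount of $y$ along a positive path from $u$ to $v$. This decreases $y^-(v)$, and the only degrees that increase are $y^+(v)$ and $y^-(u)$. This contradicts the choice of $y$, and proves \eqref{eq:orient}.

On $D_1$, define $z$ by spreading $y_{uv}$ evenly over the $\beta_v$ arcs from the tail node of $u$ to the head nodes of $v$. By \eqref{eq:orient}, the degree constraints hold. An odd set constraint needs to be checked only if all nodes of $S$ belong to vertices with $b_v\le2$. In that case the arcs inside $S$ have value at most $x(E(S))\le|S|-1$.

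On $D_2$, give each arc $(\bar\ell,\bar\ell')$ the value $x_{\ell\ell'}$. Give $(s_\ell,\bar\ell)$ and $(\bar\ell,r_\ell)$ the value $x(\delta(\ell)\cap E')$. The indegree and outdegree of $\bar\ell$ both equal $x(\delta(\ell))\le1$. For odd $S\subseteq L$, the arcs inside $\{\bar\ell:\ell\in S\}$ have value $2x(E(S))\le|S|-1$ by \eqref{eq:blossom}.

An odd node set meets one of $D_1,D_2$ in an odd number of nodes, and the degree constraints bound its part in the other one. So $z$ is a fractional even factor of the whole auxiliary digraph. It satisfies
\[
d_z(s_\ell)=d_z(\ell)=d_z(r_\ell)=x(\delta(\ell)\cap E')\qquad\text{for all }\ell\in L.
\]
By Lemma~\ref{lem:Q}(ii), $(x|_{E'},d_z,\omega(z))$ is feasible for \eqref{aux}. Its value is
\[
2\sum_{e\in E'}w_ex_e+\sum_{e\in E'}w_ex_e+2\cdot\frac32\sum_{e\in E(L)}w_ex_e=3w(x).\qedhere
\]
\end{proof}

\subsection{Rounding by iterative relaxation}\label{sec:round}
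The bounds in $L$ can be kept exactly because an edge with an endpoint in $L$ appears in no forest constraint of \eqref{aux}.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We maintain a set $W\subseteq H$ of vertices whose degree constraints are still imposed, starting with $W=H$. In each iteration, we compute an optimal extreme point $(t,d,\eta)$ of the current program and permanently delete the edges with $t_e=0$. If some $v\in W$ has at most $b_v+1$ remaining edges, we remove $v$ from $W$ and iterate. Otherwise we stop.

The optimum value never decreases, and there are at most $|H|+1$ iterations. Each takes polynomial time by Lemma~\ref{lem:Q}(i) and the equivalence of optimization and separation \cite{GLS}. We claim that $t$ and $2d$ are integral when we stop.

Call a coordinate of $t$ or $d$ \emph{fractional} if it is not an integer. The sets of remaining edges of $E(H)$ on which $t$ attains the graphic rank are closed under union and intersection. By standard uncrossing, their incidence vectors are spanned by those of a chain. Let $B_1,\dots,B_k$ be the successive differences of this chain. Consider the following equations, all satisfied by the current point:
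\begin{enumerate}[label=(\alph*)]
\item the equations fixing each $t(B_j)$ at its value, which is an integer;
\item the tight degree constraints $t(\delta(v))=b_v$ with $v\in W$;
\item the equations $t(\delta(\ell)\cap E')=d(s_\ell)$ for $\ell\in L$, and $d(i)=d(j)$ for $\{i,j\}\in\Pi$;
\item the equations of Lemma~\ref{lem:Q}(iii), which applies because the point is optimal.
\end{enumerate}
Treat the integer coordinates as constants, and discard the equations that contain no fractional coordinate. A nonzero solution of the resulting homogeneous system would let us move from $(t,d,\eta)$ in two opposite directions while staying feasible. So the rank of the system equals the number of fractional coordinates.

Give each fractional coordinate one token, and distribute the tokens as follows. A share is lost if its recipient is not in the system.
\begin{itemize}
\item A coordinate $t_e$ with $e\in E(H)$ gives $t_e$ to its equation of type (a), and $(1-t_e)/2$ to the equation of type (b) at each endpoint.
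\item A coordinate $t_e$ with one endpoint in $L$ gives $1/2$ to its equation of type (b) and $1/2$ to its equation of type (c).
\item A coordinate $d(i)$ gives $1/2$ to its equation of type (c) and $1/2$ to its equation of type (d).
\end{itemize}
An equation of type (a) receives a positive integer number of tokens. An equation of type (c) or (d) has coefficients $\pm1$ and an integer right-hand side. It thus contains at least two fractional coordinates, and receives at least one token. The vertex $v$ of an equation of type (b) has at least $b_v+2$ remaining edges, all with $t_e\le1$. Summing over these edges, the equation receives at least
\begin{equation}\label{eq:token}
\sum_{e\in\delta(v)}\frac{1-t_e}{2}\ \ge\ \frac{(b_v+2)-b_v}{2}\ =\ 1
\end{equation}
token. Comparing with the rank, we conclude that the equations are linearly independent, each receives exactly one token, and no share is lost.

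Suppose that $t_e$ is fractional for an edge between $v\in H$ and $L$. It gives $1/2>(1-t_e)/2$ to the equation at $v$, which then receives more than one token by \eqref{eq:token}. So there is no such edge. Each fractional edge of $E(H)$ lies in exactly one equation of type (a) and exactly two of type (b). If there is such an edge, then the sum of the equations of type (b) is twice the sum of those of type (a), contradicting independence. Hence $t$ is integral.

Only equations of types (c) and (d) remain. Each contains exactly two fractional coordinates, and each fractional coordinate lies in exactly two of them. They therefore form disjoint cycles of relations $d(i)\equiv\pm d(j)\pmod1$. The signs around each cycle multiply to $-1$, since otherwise the homogeneous system would have a nonzero solution. So $d(i)\equiv-d(i)\pmod1$ for every $i$, which proves the claim.

Let $T\coloneqq\{e:t_e=1\}$. A vertex that was removed from $W$ has degree at most $b_v+1$, and a vertex of $W$ has degree at most $b_v$. For $\ell\in L$ we have $\deg_T(\ell)=d(s_\ell)\le1$. Since $T\cap E(H)$ is a forest, so is $T$. Finally, by Lemma~\ref{lem:Q}(i) and the algorithmic version of Carath\'eodory's theorem \cite{GLS}, we can write $(d,\eta)$ in polynomial time as a convex combination of points $(d_K,\omega(K))$. This combination is the distribution $\mathcal{D}$.
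\end{proof}

\subsection{Extracting shallow forests}\label{sec:shallow}
It is well known that a rooted forest splits into two star forests according to the parity of the depth. The same idea applies to $N(K)$, with a small repair on odd cycles.

\begin{proof}[Proof of Lemma~\ref{lem:shallow}]
In $N(K)$, each vertex $v$ has outdegree at most one and indegree at most $\beta_v$. Hence each weak component contains at most one cycle, and this cycle is directed. An odd cycle contains a vertex with $b_v\ge3$, since otherwise it would be an odd cycle of $K$. On each odd cycle, choose one arc entering such a vertex and call it \emph{special}.

Without the special arcs, $N(K)$ is bipartite. Fix a proper coloring $\chi\colon V\to\{1,2\}$ of this bipartite graph. The two ends of a special arc have the same color. Let $M_i$ consist of the arcs of $N(K)$ whose tail has color $i$. In particular, two opposite arcs end up in different sets.

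In $M_{3-\chi(v)}$, the vertex $v$ has only entering arcs, so its degree is at most $\beta_v$. In $M_{\chi(v)}$, it has at most one leaving arc and possibly one special entering arc. The latter occurs only if $\beta_v\ge2$. So the degree bounds hold.

The non-special arcs of $M_i$ form disjoint stars whose centers have color $3-i$. Each component of $N(K)$ has at most one special arc. If this arc lies in $M_i$, then its tail meets no other arc of $M_i$. So every component of $M_i$ is a star with at most one additional pendant edge, and $M_i$ is a shallow forest.
\end{proof}

\subsection{Bounding the approximation ratio}\label{sec:factor}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that Algorithm~\ref{alg} applies Lemma~\ref{lem:split} correctly. The conditions on $H$ follow from Lemmas~\ref{lem:round} and~\ref{lem:shallow}. The set $A_i\subseteq A(K')$ has no odd directed cycle, and its indegrees and outdegrees are at most one. The definition of $A_i$ ensures that $\deg_{M_i}(\ell)+|\delta^+_{A_i}(\ell)|\le1$. If $\deg_T(\ell)=1$, then $d(s_\ell)=1$, so every even factor in the support of $\mathcal{D}$ contains $(s_\ell,\bar\ell)$. In that case no arc of $A_i$ enters $\ell$. Thus the algorithm is well defined, and it runs in polynomial time.

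Now draw $K$ and $K'$ independently from $\mathcal{D}$. For $\ell\in L$, exactly $d_K(\ell)$ of the forests $M_1,M_2$ have an edge at $\ell$. The four feasible forests obtained from $(K,K')$ therefore have total weight
\begin{equation}\label{eq:total}
2w(T)+w(N(K))+\sum_{(\ell,\ell')\in A(K')}\big(2-d_K(\ell)\big)\,w_{\ell\ell'}.
\end{equation}
If $(\ell,\ell')\in A(K')$, then $K'$ does not contain $(\bar\ell,r_\ell)$, and so $d(r_\ell)<1$. By Lemma~\ref{lem:round}(ii), this implies
\[
\mathbb{E}[d_K(\ell)]=d(\ell)=d(r_\ell)\le\tfrac12.
\]
Using independence and \eqref{eq:omega}, the expectation of \eqref{eq:total} is at least
\[
2w(T)+\mathbb{E}[w(N(K))]+\tfrac32\,\mathbb{E}[w(A(K'))]\ =\ 2w(T)+\mathbb{E}[\omega(K)].
\]
By Lemmas~\ref{lem:round}(iii) and~\ref{lem:value}, this is at least three times the optimum value of (LP). Hence, for some pair $(K,K')$, one of the four forests has at least $3/4$ of that value.
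\end{proof}

\subsection{Integrality Gaps}\label{sec:gap}
For \eqref{lp0}, we apply Lemma~\ref{lem:round} with a simpler digraph. We then prune the forest, as in \cite{TTW}. Since no bound in $L$ is violated, pruning costs at most a third of the weight.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\emph{Upper bound for \eqref{lp0}.}
For each $\ell\in L$, take nodes $\ell$ and $s_\ell$ and an arc $(s_\ell,\ell)$ of weight zero. For each $e\in E(L)$ and each endpoint $\ell$ of $e$, add a node $q_{\ell,e}$ and an arc $(q_{\ell,e},\ell)$ of weight $w_e$. Let $\Pi$ pair the two nodes of each such edge. This digraph is acyclic, and hence weakly symmetric.

Let $x$ be feasible for \eqref{lp0}. Give $(s_\ell,\ell)$ the value $x(\delta(\ell)\cap E')$, and give $(q_{\ell,e},\ell)$ the value $x_e$. This is a fractional even factor, because every node set that spans an arc contains a node with no entering arc. By Lemma~\ref{lem:Q}(ii), the optimum value of \eqref{aux} is at least $2w(x)$.

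Apply Lemma~\ref{lem:round}, and put $y_e\coloneqq d(q_{\ell,e})$ for $e\in E(L)$. This value does not depend on the endpoint $\ell$. We obtain
\[
y\in\{0,\tfrac12,1\}^{E(L)},\qquad \deg_T(\ell)+y(\delta(\ell)\cap E(L))\le1\quad\forall\ell\in L,\qquad w(T)+w(y)\ge w(x).
\]
The edges with $y_e=\frac12$ form paths and cycles, so they split into three matchings. The heaviest of these, together with the edges with $y_e=1$, is a matching of weight at least $\frac23w(y)$. It shares no vertex with $T$.

Next, root $T$ and color its edges with three colors from the roots downwards, so that every vertex of degree at least three sees all three colors. Delete the lightest color class. A vertex whose bound is violated in $T$ has degree $b_v+1\ge3$, so it loses an edge. The remaining edges and the matching form a feasible forest of weight at least $\frac23w(x)$.

\smallskip\emph{Lower bound for \eqref{lp0}.}
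On a triangle with $b\equiv1$ and $w\equiv1$, the point $x\equiv\frac12$ has value $3/2$, while the integer optimum is $1$.

\smallskip\emph{Bounds with blossom constraints.}
The upper bound $4/3$ follows from Theorem~\ref{thm:main}. For the lower bound, take a cycle $c,u_1,v_1,v_2,u_2$ with unit weights and add the chord $u_1u_2$ with weight $2$. Let $v_1,v_2$ have bound $1$, and let the other vertices have bound $2$. Set $x$ to $1$ on the chord and to $\frac12$ on the cycle, so that $w(x)=9/2$. Then $x$ is the average of the forests
\[
\{u_1u_2,\,cu_1,\,u_1v_1,\,u_2v_2\}\quad\text{and}\quad\{u_1u_2,\,cu_2,\,v_1v_2\},
\]
and also the average of the $b$-matchings
\[
\{u_1u_2,\,cu_1,\,cu_2,\,v_1v_2\}\quad\text{and}\quad\{u_1u_2,\,u_1v_1,\,u_2v_2\}.
\]
So $x$ satisfies all forest, degree and blossom constraints. A forest without the chord has weight at most $4$. In the presence of the chord, the only three cycle edges that respect the degree bounds together are $cu_1$, $cu_2$ and $v_1v_2$, and the first two close a triangle with the chord. Hence the integer optimum is at most $4$, and the gap is at least $9/8$.
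\end{proof}

\end{document}
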